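\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\essinf}{essinf}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{center}\bf
NO GOOD DEALS PRICING\\ WITHOUT COMPACTNESS AND CONSISTENCY
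\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cherny proved that a market has no trade of negative coherent risk if and only if the determining set of the risk measure contains a risk-neutral measure. He assumed that this set is weakly compact and that the market is consistent with it. We prove a fundamental theorem of asset pricing with neither assumption. It holds for every coherent risk measure on $L^0$ and every convex set of attainable P\&Ls, and its pricing kernels are limits in probability of densities from the determining set.

We find exactly when these kernels can be replaced by risk-neutral measures, and exactly when they can be replaced by deflators. The latter is possible, in every market, for every law invariant risk measure whose determining set is closed but not weakly compact. For divergence-based risk measures we obtain an explicit correction to the risk-neutral inequality. As an application, we compute the limit of the upper price of a convex option as transaction costs vanish, for every law invariant coherent risk measure with a closed determining set.

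\medskip
\textbf{Key words and phrases:} Coherent risk measures, convex compactness, deflators, Entropic V@R, No Good Deals, risk-neutral measures, transaction costs, Weighted V@R.
\end{abstract}

\section{Introduction}

\textbf{1. Overview.}
A pricing theory starts by declaring some trades too good to exist, and its fundamental theorem describes the price systems that exclude them. In No Good Deals (NGD) pricing based on coherent risk \cite{ADEH,D02}, one fixes a convex set $\D$ of probability measures and excludes every attainable P\&L (Profit\&Loss) $X$ with
$$
u(X)=\inf_{\QQ\in\D}\E_\QQ X>0.
$$

Carr, Geman, and Madan \cite{CGM} treated finitely many states and measures. Jaschke and K\"uchler \cite{JK} and Staum \cite{St} worked in topological vector spaces, where prices are continuous linear functionals. Cherny \cite[Th.~3.4]{C} considered an arbitrary probability space and a convex set $A\subseteq L^0$ of attainable P\&Ls. Writing $\RRR$ for the set of risk-neutral measures, he proved that
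\begin{equation}\label{cl}
\text{NGD}\;\Longleftrightarrow\;\D\cap\RRR\ne\emptyset
\end{equation}
under two assumptions. The set $\D$ must be weakly compact. The set $A$ must be $\D$-consistent, which means that $\D\cap\RRR$ is cut out by those P\&Ls in $A$ that are uniformly integrable over $\D$.

Later work has developed the theory for restricted classes of payoffs. Arai and Fukasawa \cite{AF} and Arai \cite{A} studied good deal bounds on Orlicz spaces. Arduca and Munari \cite{AM} allowed general acceptance sets and frictions in a one-period market with finitely many securities. Herdegen and Khan \cite{HK1,HK2}, also with one period and finitely many assets, characterized the absence of strong $\rho$-arbitrage (a form of NGD) under integrability conditions. They point out in \cite{HK1} that their characterization can fail for returns that lie in an Orlicz space but not in its heart.

\medskip
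\textbf{2. Goal of the paper.}
We remove both of Cherny's assumptions. Let $\C$ be the closure in probability of the set of densities of $\D$. For $Y\in\C$ and a P\&L $X$ of finite risk, let $\pi_Y(X)$ be the lower limit of $\E ZX$ as $Z\in\D$ tends to $Y$ in probability. For every $\D$ and every convex $A\subseteq L^0$, we prove (Theorem~\ref{FT}) that
\begin{center}\itshape
NGD holds if and only if there is $Y\in\C$ such that\\ $\pi_Y(X)\le0$ for all $X\in A$ of finite risk.
\end{center}
This contains Cherny's theorem. Its proof is a short minimax argument, and most of the paper is devoted to identifying $\pi_Y$.

One would like \eqref{cl} itself to hold with no assumptions. This is false already for Tail V@R in an arbitrage-free market with two assets (Example~\ref{EX}). Theorem~\ref{RN} gives the necessary and sufficient condition for \eqref{cl} to hold in all markets whose losses lie in a prescribed solid space. In particular, \eqref{cl} holds for all convex sets of P\&Ls of finite risk exactly when $\D$ is weakly compact and Cherny's weak and strong $L^1$-spaces coincide.

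When \eqref{cl} fails, we have two explicit replacements.
\begin{itemize}
\item If $\D$ is closed and law invariant but not weakly compact, then NGD holds if and only if some $Y\in\C$ satisfies $\E Y(x+X)\le x$ whenever $X\in A$ and $x+X\ge0$. We also describe all closed sets $\D$ for which this criterion is valid (Theorem~\ref{DF}).
\item If $\D$ is a divergence ball, then $\E_\QQ X$ is allowed to be positive, up to the unused divergence of $\QQ$ times a tail index of the loss (Theorem~\ref{DV}). This covers the Orlicz space situation mentioned above.
\end{itemize}

With proportional transaction costs, Cherny \cite[Th.~3.17]{C} showed that NGD prices converge to frictionless ones as the costs vanish. Superreplication prices, in contrast, converge to the concave envelope of the payoff \cite{SSC,LS,GRS}. For one continuous asset and a convex payoff, Theorem~\ref{TC} gives a single formula covering both types of behaviour and the cases between them.

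Several ideas are borrowed. Compactness by convex combinations comes from Delbaen and Schachermayer \cite{DS} and \v Zitkovi\'c \cite{Z}. Deflators that lose mass are familiar from utility maximization \cite{KS,CSW}, and a tail term of the kind found in Theorem~\ref{DV} appears there as the singular part of a dual variable \cite{BF}. Our use of the James theorem follows Jouini, Schachermayer, and Touzi \cite{JST} and Owari \cite{O}. Lemma~\ref{FL} is a pathwise form of the random walk argument of \cite{LS,GRS}.

We do not obtain a closed form of $\pi_Y$ for every $\D$. Nor do we treat the stricter conditions of \cite{AM,HK1}, which also exclude certain trades of zero risk.

\medskip
\textbf{3. Structure of the paper.}
Section~\ref{M} concerns risk measures alone: it introduces $\pi_Y$ and evaluates it. In Section~\ref{P}, Subsection~\ref{S1} proves the general theorem, Subsections~\ref{S2} and~\ref{S3} give its explicit forms, and Subsection~\ref{S4} treats transaction costs.

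\section{Coherent Risk Measures}\label{M}

\subsection{Basic Definitions}

Fix a probability space $(\Omega,\F,\PP)$. Let $\PPP$ be the set of probability measures $\QQ\ll\PP$, each identified with its density $Z$. We put $\E_\QQ X=\E ZX=\E ZX^+-\E ZX^-$, with $\infty-\infty=-\infty$. Throughout, $\D$ is a nonempty convex subset of $\PPP$ and
$$
u(X)=\inf_{Z\in\D}\E ZX,\qquad X\in L^0.
$$
The risk of $X$ is $-u(X)$. For subsets of $\PPP$, ``closed'' means $L^1$-closed. Thus $\D$ is weakly compact if and only if it is closed and uniformly integrable. We call $\D$ \emph{law invariant} if $\PP$ is atomless and, for bounded $X$, $u(X)$ depends only on the law of $X$. Tail V@R of order $\gamma\in(0,1]$ corresponds to $\D_\gamma=\{Z\in\PPP:Z\le1/\gamma\}$, and its utility is denoted by $u_\gamma$.

The P\&Ls of \emph{finite risk} form the convex cone $\LL=\{X:u(X)>-\infty\}$. If $X\in\LL$, then $\E ZX^-<\infty$ for all $Z\in\D$. Hence $\E ZX\in(-\infty,\infty]$ is affine in $Z\in\D$ and additive in $X\in\LL$. As in \cite{C}, set
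$$
L^1_w=\LL\cap(-\LL),\qquad
L^1_s=\Bigl\{X:\lim_{k\to\infty}\sup_{Z\in\D}\E Z|X|I(|X|>k)=0\Bigr\}.
$$

\begin{Lemma}\label{SC}
Let $\D$ be closed. If $W\ge0$ and $\sup_{Z\in\D}\E ZW=\infty$, then $\E ZW=\infty$ for some $Z\in\D$. Consequently,
$$
\LL=\Bigl\{X:\sup_{Z\in\D}\E ZX^-<\infty\Bigr\},\qquad
L^1_w=\Bigl\{X:\sup_{Z\in\D}\E Z|X|<\infty\Bigr\}.
$$
\end{Lemma}

\begin{proof}
Choose $Z_n\in\D$ with $\E Z_nW\ge2^n$ and take $Z=\sum_{n\ge1}2^{-n}Z_n$.
\end{proof}

\subsection{Limit Densities}

Convergence in probability is given by the complete metric $d(Y,Y')=\E(|Y-Y'|\wedge1)$.

\begin{Definition}
Let $\C$ be the closure of $\D$ in probability. For $Y\in\C$, set
$$
\pi_Y(X)=\lim_{\delta\downarrow0}\,\inf\{\E ZX:Z\in\D,\ d(Z,Y)<\delta\},\qquad X\in\LL,
$$
and $\pi_Y(X)=-\infty$ for $X\notin\LL$. For $X$ bounded below, set
$$
\ell_Y(X)=\E YX+(1-\E Y)\essinf X.
$$
\end{Definition}

For $X\in\LL$, the value $\pi_Y(X)$ is the least value of $\liminf_n\E Z_nX$ over sequences $Z_n\in\D$ that converge to $Y$ in probability. Clearly $\pi_Y\ge u$, and $\pi_\QQ\le\E_\QQ$ for $\QQ\in\D$. Every $Y\in\C$ satisfies $Y\ge0$ and $\E Y\le1$.

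The following lemma is known \cite{DS,Z}. We include its short proof.

\begin{Lemma}\label{CC}
Let $(K_\alpha)$ be a family of nonempty convex subsets of $\PPP$ such that any two of them contain a third. Then their closures in probability have a common point.
\end{Lemma}

\begin{proof}
Put $J(Z)=\E(1-e^{-Z})$ and $s=\inf_\alpha\sup_{K_\alpha}J$. The function $1-e^{-z}$ is strictly concave, and $\PP(Z>k)\le1/k$ for $Z\in\PPP$. Hence, for each $\delta>0$, there is $\eta>0$ such that, for $Z,Z'\in\PPP$,
$$
J\Bigl(\frac{Z+Z'}2\Bigr)-\frac{J(Z)+J(Z')}2<2\eta
\quad\Longrightarrow\quad d(Z,Z')<\delta.
$$
Choose $Z_{\alpha,\eps}\in K_\alpha$ with $J(Z_{\alpha,\eps})>s-\eps$. If $\sup_{K_\beta}J<s+\eta$, then all the $Z_{\alpha,\eps}$ with $K_\alpha\subseteq K_\beta$ and $\eps\le\eta$ are within distance $\delta$ of each other. So $(Z_{\alpha,\eps})$ is a Cauchy net. Its limit lies in the closure of each $K_\alpha$.
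\end{proof}

\begin{Lemma}\label{LB}
{\bf(i)} If $Y\in\C$ and $X$ is bounded below, then $\pi_Y(X)\ge\ell_Y(X)$.

{\bf(ii)} If $\QQ\in\D$ and $X^-\in L^1_s$, then $\pi_\QQ(X)=\E_\QQ X$.

{\bf(iii)} If $\D$ is weakly compact, then $\C=\D$. If $\D$ is not uniformly integrable, then $\E Y<1$ for some $Y\in\C$.
\end{Lemma}

\begin{proof}
(i) With $m=\essinf X$, we have $\E ZX=\E Z(X-m)+m$. Apply Fatou's lemma.

(ii) We have $X\in\LL$ and, for $Z\in\D$,
$$
\E ZX\ge\E Z(X\vee(-k))-\eps_k,\qquad
\eps_k=\sup_{Z'\in\D}\E Z'X^-I(X^->k)\to0.
$$
By (i), $\pi_\QQ(X)\ge\E_\QQ(X\vee(-k))-\eps_k\ge\E_\QQ X-\eps_k$.

(iii) The first claim is Vitali's theorem. For the second, choose $\delta>0$, $Z_n\in\D$, and events $B_n$ with $\PP(B_n)\le2^{-n}$ and $\E Z_nI(B_n)\ge\delta$. By Lemma~\ref{CC}, there are $Z'_n\in\conv(Z_n,Z_{n+1},\dots)$ converging in probability to some $Y\in\C$. Let $\Gamma_n=\bigcup_{j\ge n}B_j$. The variables $Z'_nI(\Gamma_n^c)$ also converge to $Y$, and their expectations are at most $1-\delta$. Thus $\E Y\le1-\delta$.
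\end{proof}

\subsection{Saturated Sets}

We now single out the sets for which the mass lost by $Y$ can be put back anywhere.

\begin{Definition}
A closed set $\D$ is \emph{saturated} if $Y+(1-\E Y)Z\in\D$ for all $Y\in\C$ and $Z\in\PPP$.
\end{Definition}

\begin{Proposition}\label{SA}
Let $\D$ be closed.

{\bf(i)} $\D$ is saturated if and only if $u\le\ell_Y$ on $L^\infty$ for all $Y\in\C$. In this case, $u(X)\le\ell_Y(X)$ for all $X$ bounded below.

{\bf(ii)} If $\D$ is weakly compact or law invariant, then it is saturated.

{\bf(iii)} If $\D$ is saturated and not weakly compact, then $\LL$ is the set of random variables that are bounded below.
\end{Proposition}

\begin{proof}
(i) For $X$ bounded below, $\ell_Y(X)=\inf_{Z\in\PPP}\E(Y+(1-\E Y)Z)X$. By the Hahn--Banach theorem, a density $Z'$ belongs to $\D$ if and only if $\E Z'X\ge u(X)$ for all $X\in L^\infty$. Both claims follow.

(ii) In the weakly compact case, $\C=\D$ and there is nothing to prove. Let $\D$ be law invariant, and let $Z_n\in\D$ converge to $Y$ in probability. Both $u$ and $\ell_Y$ are monotone and commute with the addition of constants. So it suffices to prove $u(X)\le\E YX$ when $X\ge0$ takes finitely many values and $B=\{X=0\}$ has positive probability.

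Let $\Gamma_n=\{Z_n>Y+1\}$, so that $\PP(\Gamma_n)\to0$. For large $n$, choose $B_n\subseteq B\setminus\Gamma_n$ with $\PP(B_n)=\PP(\Gamma_n\setminus B)$. Define $X_n=0$ on $\Gamma_n$ and $X_n=X$ outside $\Gamma_n\cup B_n$. On $B_n$, let $X_n$ take each value $x\ne0$ with probability $\PP(\Gamma_n\cap\{X=x\})$. Then $X_n$ has the same law as $X$. Moreover, $0\le Z_nX_n\le(Y+1)\|X\|_\infty$ and $Z_nX_n\to YX$ in probability. Hence
$$
u(X)=u(X_n)\le\E Z_nX_n\to\E YX.
$$

(iii) Take $Y\in\C$ with $\E Y<1$. If $X$ is not bounded below, then $\E ZX^-=\infty$ for some $Z\in\PPP$. The density $Y+(1-\E Y)Z\in\D$ shows that $u(X)=-\infty$.
\end{proof}

\subsection{Divergence Balls}\label{DB}

Let $\PP$ be atomless. Let $\Phi:\R_+\to\R_+$ be continuous and convex, with $\Phi(1)=0$ and $\Phi(z)/z\to\infty$ as $z\to\infty$. Write $H(\QQ)=\E\Phi(Z)$ and fix $c>0$. The set
\begin{equation}\label{ball}
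\D=\{\QQ\in\PPP:H(\QQ)\le c\}
\end{equation}
is convex and weakly compact. Put $\Phi^*(w)=\max_{z\ge0}(zw-\Phi(z))$ for $w\ge0$, and
$$
\theta(X)=\inf\{t>0:\E\Phi^*(X^-/t)<\infty\},\qquad\inf\emptyset=\infty.
$$
For Entropic V@R, $\Phi(z)=z\log z-z+1$ and $\Phi^*(w)=e^w-1$.

\begin{Proposition}\label{TI}
For the set \eqref{ball}, we have $\LL=\{X:\theta(X)<\infty\}$ and
$$
\pi_\QQ(X)=\E_\QQ X-(c-H(\QQ))\,\theta(X),\qquad \QQ\in\D,\ X\in\LL.
$$
\end{Proposition}

\begin{proof}
Let $W=X^-$ and let $Z$ be the density of $\QQ$. Suppose first that $t>\theta(X)$. For any $Z'\in\D$, Young's inequality gives
$$
Z'X+t\Phi(Z')+t\Phi^*(W/t)\ge0.
$$
Hence $X\in\LL$. Applying Fatou's lemma to this expression as $Z'\to Z$, we get $\pi_\QQ(X)+tc\ge\E_\QQ X+tH(\QQ)$. Letting $t\downarrow\theta(X)$ proves ``$\ge$''.

Now suppose that $\E ZW<\infty$, $0<t<\theta(X)$, and $0<s<c-H(\QQ)$. Let $\zeta$ be the largest maximizer of $z\mapsto zW/t-\Phi(z)$. It is a finite nondecreasing function of $W$, and
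$$
\zeta W=t\Phi(\zeta)+t\Phi^*(W/t).
$$
Thus $\zeta W\ge t\Phi(\zeta)$, and $\E\zeta WI(W>k)=\infty$ for every $k$. Choose $B_k\subseteq\{W>k\}$ with $\E\zeta WI(B_k)=ts$, and put
$$
\zeta_k=Z\vee(\zeta I(B_k)),\qquad m_k=\E\zeta_k,\qquad Z_k=\zeta_k/m_k.
$$
Then $1\le m_k\le1+ts/k$, and $Z_k\to Z$ in probability. By convexity,
$$
\E\Phi(Z_k)\le H(\QQ)+s+(1-1/m_k)\Phi(0),
$$
so $Z_k\in\D$ for large $k$. Also, $\E\zeta_kX\le\E ZX+\E ZWI(B_k)-ts$. Therefore
\begin{equation}\label{spike}
\limsup_k\E Z_kX\le\E_\QQ X-ts.
\end{equation}
For $X\in\LL$, this proves ``$\le$'' when both $\theta(X)$ and $c-H(\QQ)$ are positive. Otherwise ``$\le$'' follows from $\pi_\QQ\le\E_\QQ$.

Finally, let $\theta(X)=\infty$. If $\E W=\infty$, then $X\notin\LL$, since $\PP\in\D$. If $\E W<\infty$, apply \eqref{spike} to $-W$ with $\QQ=\PP$ and arbitrarily large $t$. By Lemma~\ref{SC}, again $X\notin\LL$.
\end{proof}

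\section{Good Deals Pricing}\label{P}

\subsection{The General Fundamental Theorem}\label{S1}

Let $A$ be a nonempty convex subset of $L^0$, the set of attainable P\&Ls. We use the terminology of \cite{C}.

\begin{Definition}
The \emph{NGD condition} holds if $u(X)\le0$ for all $X\in A$. The set of \emph{risk-neutral measures} is
$$
\RRR=\RRR(A)=\{\QQ\in\PPP:\E_\QQ X\le0\text{ for all }X\in A\}.
$$
\end{Definition}

\begin{Theorem}[Fundamental Theorem of Asset Pricing]\label{FT}
For any nonempty convex sets $\D\subseteq\PPP$ and $A\subseteq L^0$,
\begin{equation}\label{mm}
\sup_{X\in A}u(X)=\min_{Y\in\C}\,\sup_{X\in A}\pi_Y(X).
\end{equation}
In particular, NGD holds if and only if $\pi_Y\le0$ on $A$ for some $Y\in\C$.
\end{Theorem}

\begin{proof}
Let $v=\sup_Au$. Since $\pi_Y\ge u$, it suffices to find $Y\in\C$ with $\pi_Y\le v$ on $A$. Any $Y$ will do if $v=\pm\infty$, so assume that $v$ is finite. For $X_1,\dots,X_n\in A\cap\LL$ and $\eps>0$, consider the convex set
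$$
K=\{Z\in\D:\E ZX_i\le v+\eps,\ i=1,\dots,n\}.
$$
We claim that $K\ne\emptyset$.

Let $\bar X=n^{-1}\sum_iX_i\in A\cap\LL$. Since $u(\bar X)$ is finite, the convex set
$$
\D_0=\{Z\in\D:\E Z\bar X<\infty\}=\{Z\in\D:\E ZX_i<\infty\text{ for all }i\}
$$
is nonempty. If $K=\emptyset$, then the convex subsets $\{(\E ZX_i)_{i\le n}:Z\in\D_0\}$ and $(-\infty,v+\eps]^n$ of $\R^n$ are disjoint. Separating them, we find $h_i\ge0$ with $\sum_ih_i=1$ and $\sum_ih_i\E ZX_i\ge v+\eps$ on $\D_0$. For $\delta\in(0,1)$, put
$$
X=(1-\delta)\sum_ih_iX_i+\delta\bar X\in A.
$$
For $Z\in\D_0$, we have $\E ZX\ge(1-\delta)(v+\eps)+\delta u(\bar X)$. For $Z\in\D\setminus\D_0$, we have $\E ZX=\infty$. Hence $u(X)>v$ for small $\delta$, which is a contradiction.

Any two of the sets $K$ contain a third. By Lemma~\ref{CC}, some $Y$ lies in the closure in probability of all of them. Then $Y\in\C$, and $\pi_Y(X)\le v+\eps$ for all $X\in A\cap\LL$ and $\eps>0$.
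\end{proof}

\noindent\texttt{Remark.}
In \cite[Th.~3.4]{C}, $\D$ is weakly compact and $\D\cap\RRR(A)=\D\cap\RRR(A')$ for some $A'\subseteq A\cap L^1_s$. Under NGD, Theorem~\ref{FT} and Lemma~\ref{LB} give a measure in $\D\cap\RRR(A')$. So that theorem is a special case.

\medskip
The \emph{upper price} of a claim $F\in L^0$ is $\overline V(F)=-\sup_{X\in A}u(X-F)$. The \emph{fair price interval} $I(F)$ consists of those $x\in\R$ for which $A+\R(F-x)$ satisfies NGD.

\begin{Corollary}[Prices]
{\bf(i)} For any $\D$, $A$, and $F\in L^0$,
$$
\overline V(F)=-\min_{Y\in\C}\,\sup_{X\in A}\pi_Y(X-F).
$$

{\bf(ii)} If $\D$ is weakly compact, $0\in A$, and $F\in L^1_s$, then
$$
I(F)=\{\E_\QQ F:\QQ\in\D,\ \pi_\QQ\le0\text{ on }A\}.
$$
\end{Corollary}

\begin{proof}
For (i), apply \eqref{mm} to $A-F$. For (ii), Lemma~\ref{LB}~(ii) applied to $\pm F$ shows that $Z\mapsto\E ZF$ is $d$-continuous on $\D=\C$. Hence
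$$
\pi_\QQ(X+h(F-x))=\pi_\QQ(X)+h(\E_\QQ F-x).
$$
This is nonpositive for all $X\in A$ and $h\in\R$ exactly when $\pi_\QQ\le0$ on $A$ and $\E_\QQ F=x$.
\end{proof}

\subsection{Pricing by Risk-Neutral Measures}\label{S2}

The implication ``$\Leftarrow$'' in \eqref{cl} is always true. The converse can fail in very simple models.

\begin{Example}\label{EX}
Let $\Omega=(0,1)$ carry Lebesgue measure and let $\D=\D_{1/2}$. Let $A$ be the linear span of
$$
X_1=\omega-1/4,\qquad X_2=(1-\omega)^{-1}-2.
$$
There is no arbitrage: if $h_1X_1+h_2X_2\ge0$, then the values near $\omega=1$ and at $\omega=1/4$ force $h_2=0$, and so $h_1=0$.

The only measure in $\D$ with $\E_\QQ X_1=0$ is the measure $\QQ_0$ with density $2I(\omega<1/2)$. Since $\E_{\QQ_0}X_2=2\log2-2<0$, we have $\D\cap\RRR=\emptyset$. Yet NGD holds. A portfolio with $h_2\ge0$ has nonpositive $\QQ_0$-expectation, and one with $h_2<0$ has $\PP$-expectation $-\infty$.
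\end{Example}

Let $\HH$ be a linear space with $L^\infty\subseteq\HH\subseteq L^0$. We assume that it is \emph{solid}: $|X'|\le|X|$ and $X\in\HH$ imply $X'\in\HH$.

\begin{Theorem}\label{RN}
The following conditions are equivalent:
\begin{itemize}
\item[\rm(a)] \eqref{cl} holds for every convex $A$ such that $X^-\in\HH$ for all $X\in A$;
\item[\rm(b)] \eqref{cl} holds for every linear subspace $A\subseteq\HH$;
\item[\rm(c)] $\D$ is weakly compact, and $\HH\cap L^1(\QQ)\subseteq L^1_s$ for every $\QQ\in\D$.
\end{itemize}
\end{Theorem}

\begin{proof}
(c)$\Rightarrow$(a). Under NGD, Theorem~\ref{FT} gives $\QQ\in\C=\D$ with $\pi_\QQ\le0$ on $A$. Let $X\in A$. If $\E_\QQ X^-=\infty$, then $\E_\QQ X=-\infty$. Otherwise $X^-\in L^1_s$, and $\E_\QQ X=\pi_\QQ(X)\le0$ by Lemma~\ref{LB}.

(a)$\Rightarrow$(b) is immediate.

(b)$\Rightarrow$(c). For $\QQ\in\PPP$, let $N_\QQ=\{X\in L^\infty:\E_\QQ X=0\}$, so that $\RRR(N_\QQ)=\{\QQ\}$. If $\QQ$ lies in the $L^1$-closure of $\D$, then $N_\QQ$ satisfies NGD, and (b) gives $\QQ\in\D$. Thus $\D$ is closed.

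Let $\QQ\in\D$ and $0\le W\in\HH$, with $m=\E_\QQ W<\infty$. Suppose that $\E_{\QQ'}W=\infty$ for some $\QQ'\in\D$, and consider
$$
A=N_\QQ+\R(m+1-W).
$$
An element $X_0+t(m+1-W)$ of $A$ has $\QQ$-expectation $t$. If $t>0$, it has $\QQ'$-expectation $-\infty$. Hence NGD holds while $\RRR(A)=\emptyset$, contradicting (b). By Lemma~\ref{SC}, the convex set
$$
K=\{(1+W)Z:Z\in\D\}
$$
is therefore bounded in $L^1$. It is closed because $\D$ is.

For $\xi\in L^\infty$, put $X=\xi(1+W)\in\HH$. The line $\R(X-u(X))$ satisfies NGD. By (b), $\E ZX=u(X)$ for some $Z\in\D$. So every continuous linear functional on $L^1$ attains its infimum on $K$. By the James theorem \cite{J}, a bounded closed convex set with this property is weakly compact. Hence $K$ is uniformly integrable. It follows that $\D$ is uniformly integrable and that $W\in L^1_s$.
\end{proof}

\begin{Corollary}\label{TR}
{\bf(i)} \eqref{cl} holds for all convex sets of P\&Ls that are bounded below if and only if $\D$ is weakly compact.

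{\bf(ii)} \eqref{cl} holds for all convex $A\subseteq\LL$ if and only if $\D$ is weakly compact and $L^1_w=L^1_s$.

{\bf(iii)} Let $\PP$ be atomless. Then \eqref{cl} holds for all convex $A\subseteq L^0$ if and only if $\D$ is closed and, for each $\QQ\in\D$, there is a constant $C$ such that $\QQ'\le C\QQ$ for all $\QQ'\in\D$.
\end{Corollary}

\begin{proof}
For (i), take $\HH=L^\infty$. In (ii), either side implies that $\D$ is closed, so Lemma~\ref{SC} allows us to take $\HH=L^1_w$.

For (iii), take $\HH=L^0$. The stated condition clearly implies (c). Conversely, assume (c) and fix $\QQ\in\D$. If $\QQ(B)=0<\QQ'(B)$ for some $\QQ'\in\D$, then some finite $W\ge0$ vanishing outside $B$ has $\E_{\QQ'}W=\infty$, contradicting (c). So all measures in $\D$ are equivalent. If no constant $C$ works, choose $\QQ_n\in\D$ and $B_n$ with $\QQ_n(B_n)>4^n\QQ(B_n)$. Let $W=\sum_{n\ge1}2^nI(B_n)/\QQ_n(B_n)$, redefined as $0$ on the $\QQ$-null set where the series diverges. Then $\E_\QQ W\le1$ and $\E_{\QQ_n}W\ge2^n$, again contradicting (c).
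\end{proof}

\noindent\texttt{Remark.}
The condition in (ii) is met by every Weighted V@R whose weighting measure does not charge $0$ (see \cite[Prop.~2.6 and Subsect.~2.3]{C}). The condition in (iii) is met by $\frac1{1+R}\PP+\frac R{1+R}\D_\gamma$, the set that governs RAROC-based pricing with Tail V@R in \cite[Subsect.~3.2]{C}. For this set, consistency can simply be deleted from the hypotheses.

\subsection{Pricing by Deflators and Tail Corrections}\label{S3}

\begin{Definition}
A \emph{deflator} for $A$ is a random variable $Y\ge0$ with $\E Y\le1$ such that $\E Y(x+X)\le x$ whenever $X\in A$, $x\in\R$, and $x+X\ge0$.
\end{Definition}

For $Y\in\C$ and $x+X\ge0$, we have
$$
\E Y(x+X)-x=\ell_Y(X)-(x+\essinf X)(1-\E Y).
$$
So $Y$ is a deflator if and only if $\ell_Y(X)\le0$ for all $X\in A$ that are bounded below.

\begin{Theorem}\label{DF}
{\bf(i)} If $\D$ is saturated and $A$ is a convex set of P\&Ls that are bounded below, then
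\begin{equation}\label{ml}
\sup_{X\in A}u(X)=\min_{Y\in\C}\,\sup_{X\in A}\ell_Y(X).
\end{equation}

{\bf(ii)} Let $\D$ be saturated and not weakly compact. Then, for every convex $A\subseteq L^0$, NGD holds if and only if $\C$ contains a deflator for $A$.

{\bf(iii)} Conversely, if $\D$ is closed and the equivalence in {\rm(ii)} holds for all convex $A\subseteq L^\infty$, then $\D$ is saturated.
\end{Theorem}

\begin{proof}
(i) By Lemma~\ref{LB} and Proposition~\ref{SA}, $u\le\ell_Y\le\pi_Y$ on $A$. Apply \eqref{mm}.

(ii) By Proposition~\ref{SA}~(iii), neither side changes if we remove from $A$ the P\&Ls that are not bounded below. If nothing remains, both sides are true. Otherwise apply (i).

(iii) Let $Y\in\C$ and $X\in L^\infty$. Then $Y$ is a deflator for the one-point set $\{X-\ell_Y(X)\}$. Hence $u(X)\le\ell_Y(X)$, and Proposition~\ref{SA}~(i) applies.
\end{proof}

\begin{Theorem}\label{DV}
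Let $\D$ be the divergence ball \eqref{ball}. For every convex $A\subseteq L^0$, NGD holds if and only if there is $\QQ$ with $H(\QQ)\le c$ such that
$$
\E_\QQ X\le(c-H(\QQ))\,\theta(X)\quad\text{for all }X\in A\text{ with }\theta(X)<\infty.
$$
\end{Theorem}

\begin{proof}
Combine Theorem~\ref{FT} and Proposition~\ref{TI}.
\end{proof}

\noindent\texttt{Remark.}
A closed law invariant set $\D$ falls into one of three cases, and in none of them is anything required of the convex set $A$.
\begin{itemize}
\item If $\D$ is not weakly compact, NGD is characterized by deflators.
\item If $\D$ is weakly compact and $L^1_w=L^1_s$, NGD means that $\D\cap\RRR(A\cap\LL)\ne\emptyset$.
\item In the remaining case, Corollary~\ref{TR}~(ii) shows that a correction to the risk-neutral inequality is unavoidable. Theorem~\ref{FT} supplies it, and Theorem~\ref{DV} evaluates it for divergence balls.
\end{itemize}

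\subsection{Dynamic Model with Transaction Costs}\label{S4}

Let $(\F_t)_{t\in[0,T]}$ satisfy the usual conditions, with $\F_0$ trivial and $\F_T=\F$. Let $S>0$ be a continuous adapted process with \emph{conditional full support}: for each $t<T$, the conditional law of $S|_{[t,T]}$ given $\F_t$ has as its support all positive continuous paths starting at $S_t$. Geometric Brownian motion and geometric fractional Brownian motion are examples \cite{GRS}.

By \cite[Lem.~2.9]{GRS}, the same property holds at stopping times. We use only the following consequence. Let $\tau$ be a stopping time and $q>1$. Almost surely on $\{\tau<T\}$, each of these three events has positive conditional probability given $\F_\tau$:
\begin{itemize}
\item after $\tau$, $S$ first leaves $(S_\tau/q,qS_\tau)$ before $T$, at the upper end;
\item after $\tau$, $S$ first leaves this interval before $T$, at the lower end;
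\item $S$ stays in this interval on $[\tau,T]$.
\end{itemize}

The asset is bought at $S$ and sold at $(1-\la)S$, where $\la\in(0,1)$. A \emph{strategy} is a right-continuous adapted process $h$ of finite variation with $h_{0-}=h_T=0$. Write $h=h^\uparrow-h^\downarrow$ for its Jordan decomposition. Its cash account is
$$
c_t=-\int_{[0,t]}S\,dh^\uparrow+(1-\la)\int_{[0,t]}S\,dh^\downarrow.
$$
Let $A_\la$ be the set of the resulting P\&Ls $c_T$, and put
$$
\overline V_\la(F)=-\sup\{u(X-F):X\in A_\la,\ X-F\text{ is bounded below}\}.
$$
The boundedness requirement is the usual kind of admissibility condition. By Proposition~\ref{SA}~(iii), it has no effect when $\D$ is saturated and not weakly compact.

Let $f:\R_+\to\R$ be continuous and convex, with $\beta=\lim_{s\to\infty}f(s)/s$ finite. Its concave envelope is $\hat f(s)=f(0)+\beta s$. Put
$$
g=\hat f-f\ge0,\qquad F=f(S_T),\qquad G=g(S_T).
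$$
Let $A^b\subseteq L^\infty$ be the linear span of the variables $\xi(S_\sigma-S_\tau)$, where $\tau\le\sigma\le T$ are stopping times, $\xi$ is bounded and $\F_\tau$-measurable, and $S$ is bounded by a constant on $[0,\sigma]$. Let $\Y$ be the set of deflators for $A^b$.

\begin{Theorem}\label{TC}
Let $\D$ be saturated, and set
$$
v=\hat f(S_0)-\inf_{Y\in\C\cap\Y}\E YG,\qquad\inf\emptyset=\infty.
$$
Then $\overline V_\la(F)\ge v$ for every $\la\in(0,1)$, and $\overline V_\la(F)\to v$ as $\la\downarrow0$.
\end{Theorem}

\begin{Lemma}\label{FL}
If $y\in\R$ and $y+c_T\ge f(S_T)$, then $y+c_t+h_tS_t\ge\hat f(S_t)$ a.s.\ for each $t<T$.
\end{Lemma}

\begin{proof}
Fix $\kappa\in(1-\la,1)$, and take $q>1$ with $(1-\la)q^2\le\kappa\le q^{-2}$. Suppose that $S$ stays in $[S_\tau/q,qS_\tau]$ on $[\tau,\sigma]$. Then any $z\in[\kappa S_\tau/q,\kappa qS_\tau]$ lies between $(1-\la)S$ and $S$ throughout $[\tau,\sigma]$. Therefore
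\begin{equation}\label{band}
c_\sigma+h_\sigma z\le c_\tau+h_\tau z.
\end{equation}
Define $f_0=f$ and $f_{n+1}(s)=\bigl(f_n(qs)+qf_n(s/q)\bigr)/(1+q)$. We show by induction that, for every stopping time $\tau$,
\begin{equation}\label{ind}
y+c_\tau+\kappa h_\tau S_\tau\ge f_n(S_\tau)\quad\text{a.s. on }\{\tau<T\}.
\end{equation}
We use the fact that an inequality between $\F_\tau$-measurable variables holds a.s.\ on $\{\tau<T\}$ once it holds on one of the three events listed above.

Let $q'\in(1,q]$. On the event that $S$ stays in $(S_\tau/q',q'S_\tau)$ up to $T$, inequality \eqref{band} with $\sigma=T$ gives
$$
y+c_\tau+\kappa h_\tau S_\tau\ge y+c_T\ge\min\{f(s):S_\tau/q'\le s\le q'S_\tau\}.
$$
Letting $q'\downarrow1$ proves \eqref{ind} for $n=0$.

For the induction step, let $\sigma$ be the first exit time from $(S_\tau/q,qS_\tau)$ after $\tau$, capped at $T$. On the event of an upper exit before $T$, we combine \eqref{band} for $z=\kappa qS_\tau$ with \eqref{ind} at $\sigma$ to get
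$$
y+c_\tau+\kappa qh_\tau S_\tau\ge f_n(qS_\tau).
$$
A lower exit gives the same inequality with $1/q$ in place of $q$. Both therefore hold a.s.\ on $\{\tau<T\}$. Averaging them with weights $1/(1+q)$ and $q/(1+q)$ completes the induction.

Now $f_n(s)=\hat f(s)-\E g(s\eta_n)$, where $\eta_n$ is a product of $n$ independent factors equal to $q$ or $1/q$ with these weights as probabilities. We have $\E\eta_n=1$ and $\eta_n\to0$ a.s. For $\eps>0$, the function $(g(x)-\eps x)^+$ is bounded and continuous, and it vanishes at $0$. So $\limsup_n\E g(s\eta_n)\le\eps s$, and hence $f_n\to\hat f$. Let $n\to\infty$ and then $\kappa\uparrow1$ in \eqref{ind}.
\end{proof}

\begin{Lemma}\label{FA}
Let $D\ge0$ be a continuous adapted process that is a.s.\ the uniform limit of processes
$$
D^n_t=D_0+\sum_j\xi^n_j\bigl(S_{t^n_{j+1}\wedge t}-S_{t^n_j\wedge t}\bigr),
$$
where $(t^n_j)_j$ are finite deterministic partitions of $[0,T]$ and $\xi^n_j$ is $\F_{t^n_j}$-measurable. Then $\E YD_T\le D_0$ for all $Y\in\Y$.
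\end{Lemma}

\begin{proof}
By truncation and the Borel--Cantelli lemma, we may assume that each $\xi^n_j$ is bounded. Fix $\eps>0$ and let
$$
\rho_n=T\wedge\inf\{t:D^n_t\le-\eps\text{ or }S_t\ge n\}.
$$
Then $D^n_{\rho_n}-D_0\in A^b$ and $D^n_{\rho_n}\ge-\eps$. So $\E Y(D^n_{\rho_n}+\eps)\le D_0+\eps$. Almost surely, $\rho_n=T$ for all large $n$. Apply Fatou's lemma and let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
We begin with the lower bound. Let $Y\in\C\cap\Y$, and let $X=c_T\in A_\la$ be such that $y=-\essinf(X-F)$ is finite. Put
$$
U_t=y+h_tS_t-\int_{[0,t]}S\,dh,\qquad D_t=U_t-\hat f(S_t).
$$
Then $U_0=y$ and $U_t\ge y+c_t+h_tS_t$. For $s\le t$,
$$
U_t-U_s=h_s(S_t-S_s)+\int_{(s,t]}(S_t-S_r)\,dh_r.
$$
Each path of $S$ is uniformly continuous and each path of $h$ has finite variation. Hence $D$ is the uniform limit of the processes in Lemma~\ref{FA} with $t^n_j=jT/n$ and $\xi^n_j=h_{t^n_j}-\beta$. In particular, $D$ is continuous, and Lemma~\ref{FL} gives $D\ge0$. Thus $\E YD_T\le y-\hat f(S_0)$. Since $y+X-F\le D_T+G$, Proposition~\ref{SA}~(i) yields
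$$
u(X-F)\le\ell_Y(X-F)=\E Y(y+X-F)-y\le\E YG-\hat f(S_0).
$$
This proves that $\overline V_\la(F)\ge v$.

For the upper bound, take $X\in A^b$. It is the frictionless P\&L of a piecewise constant strategy whose total turnover $\int S\,|dh|$ is bounded. Add to this strategy a static position of $\beta/(1-\la)$ shares if $\beta\ge0$, or of $\beta$ shares if $\beta<0$. We obtain $X_\la\in A_\la$ with
$$
X_\la\ge X+\beta(S_T-S_0)-C\la/(1-\la),
$$
where the constant $C$ does not depend on $\la$. Thus $X_\la-F\ge X+G-\hat f(S_0)-C\la/(1-\la)$, and
$$
\limsup_{\la\downarrow0}\overline V_\la(F)\le\hat f(S_0)-w,\qquad w=\sup_{X\in A^b}u(X+G).
$$
If $w=\infty$, we are done. Otherwise, \eqref{ml} applied to $A^b+G$ gives $Y\in\C$ such that
$$
w\ge\ell_Y(tX+G)\ge t\,\ell_Y(X)+\E YG\qquad\text{for all }X\in A^b,\ t\ge0.
$$
Letting $t\to\infty$ shows that $Y\in\Y$. Taking $t=0$ shows that $w\ge\E YG$. Hence $\hat f(S_0)-w\le v$.
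\end{proof}

\noindent\texttt{Remarks.}
(i) If $\D=\PPP$, then $0\in\C\cap\Y$ and $v=\hat f(S_0)$. This is the face-lifting theorem of \cite{GRS} for convex payoffs.

(ii) If $\D$ is weakly compact, then $\C\cap\Y$ is the set of local martingale measures in $\D$. When these are martingale measures, $v=\sup\E_\QQ F$ over this set, which is the limit found in \cite[Th.~3.17]{C}. That theorem allows more general assets and claims, but requires weak compactness and $S_t\in L^1_s$.

\begin{Corollary}[Black--Scholes model]
Let $S$ be a geometric Brownian motion in its augmented natural filtration, with martingale measure $\QQ_0$ and density $Z_0$.

{\bf(i)} If $\D$ is saturated, then
$$
\lim_{\la\downarrow0}\overline V_\la(F)=\E_{\QQ_0}F+\sup\{\E(Z_0-Y)G:Y\in\C,\ Y\le Z_0\}.
$$

{\bf(ii)} Let $\QQ_0=\PP$, let $f$ be non-affine, and let $\D$ be closed and law invariant. Then this limit equals the Black--Scholes price $\E F$ if and only if $\D$ is weakly compact.
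\end{Corollary}

\begin{proof}
(i) Since $\hat f(S_0)=\E_{\QQ_0}(F+G)$, it suffices to show that $\Y=\{Y:0\le Y\le Z_0\}$. The inclusion ``$\supseteq$'' holds because $\E_{\QQ_0}X=0$ for $X\in A^b$. Conversely, for $B\in\F$, the martingale $D_t=\QQ_0(B\mid\F_t)$ equals $\QQ_0(B)$ plus a square integrable stochastic integral with respect to $S$. So it is the a.s.\ uniform limit of a sequence of elementary integrals started at $\QQ_0(B)$. Lemma~\ref{FA} gives $\E YI(B)\le\QQ_0(B)$ for all $Y\in\Y$.

(ii) We first show that $Y\in\C$ implies that the constant $\E Y$ lies in $\C$. Write $\E Y=1-a$. Every $X\in L^\infty$ has a rearrangement $X'$ that is antimonotone with $Y$, and $\E YX'\le\E Y\,\E X$ by Chebyshev's inequality. Hence
$$
u(X)=u(X')\le\ell_Y(X')\le(1-a)\E X+a\essinf X.
$$
By the Hahn--Banach theorem, $1-a+aZ\in\D$ for all $Z\in\PPP$. Letting $Z\to0$ in probability, we get $1-a\in\C$.

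If $\D$ is weakly compact, it follows that $\{Y\in\C:Y\le1\}=\{1\}$, and the limit is $\E F$. Otherwise, Lemma~\ref{LB}~(iii) allows us to take $a>0$, and the limit is at least $\E F+a\,\E G>\E F$.
\end{proof}

\begin{Example}
In the same model with $\QQ_0=\PP$, consider Weighted V@R with weighting measure $a\delta_0+(1-a)\delta_\gamma$, where $a\in(0,1)$ and $\gamma\in(0,1]$. Then $\D=(1-a)\D_\gamma+a\PPP$. The set $\C$ contains $(1-a)\D_\gamma$. By Lemma~\ref{CC}, every element of $\C$ dominates an element of $(1-a)\D_\gamma$. Minimizing $\E YG$ over $Y\in\C$ with $Y\le1$, we obtain for a call option with strike $K$
$$
\lim_{\la\downarrow0}\overline V_\la\bigl((S_T-K)^+\bigr)=S_0-(1-a)\,u_{\gamma\vee(1-a)}(S_T\wedge K).
$$
As $a$ goes from $0$ to $1$, this moves continuously from the Black--Scholes price to the superreplication price $S_0$.
\end{Example}

\end{document}
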